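# Cucker–Smale flocking at finite propagation speed: the sharp decay exponents in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cucker–Smale model in which information travels at a finite speed $c$ and the agents move slower than $c$. In one dimension we prove flocking for any number of agents and any non-integrable influence function $\psi$. In every dimension we prove the same when $r\psi(r)$ is also bounded. In the plane, by contrast, non-integrability does not suffice: even for $\psi\equiv1$, four arbitrarily slow agents can disperse without aligning. For $\psi(r)=(1+r^2)^{-\beta}$, unconditional flocking therefore holds exactly for $\beta\le\frac12$ when $d=1$, and exactly for $\beta=\frac12$ when $d\ge2$.

## 1. Introduction

Haskovec [3] introduced the following system for $N\ge2$ agents in $\mathbb R^d$:
$$
\dot x_i=v_i,\qquad \dot v_i=\frac1{N-1}\sum_{j\ne i}\psi(c\tau_{ij})\big(v_j(r_{ij})-v_i\big),\qquad t>0. \tag{1.1}
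$$
Here $r_{ij}=t-\tau_{ij}$, and the delay is determined by $c\tau_{ij}=|x_i(t)-x_j(r_{ij})|$.

Throughout, $\psi:[0,\infty)\to(0,1]$ is Lipschitz and nonincreasing. The histories $x_i\in C^1((-\infty,0])$ satisfy $|v_i|\le s$, where $0<s<c$. By [3, Theorem 1] there is a global solution, and $|v_i|\le s$ for all time.

Let $d_x(t)$ and $d_v(t)$ be the diameters of the sets of positions and velocities. A solution *flocks* if $d_x$ is bounded and $d_v\to0$. We call $\psi$ *heavy-tailed* if $\int_0^\infty\psi=\infty$. The standard kernel
$$\psi_\beta(r)=(1+r^2)^{-\beta},\qquad\beta\ge0,$$
is heavy-tailed exactly when $\beta\le\frac12$.

### Previous results

A heavy tail forces every solution to flock when there is no delay [1, 2], and when the delay is constant [6]. For the first-order analogue of (1.1) the delays are automatically bounded, and consensus holds under optimal assumptions [5]. For (1.1) the delays grow with the flock, and the following is known.

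* Haskovec [3, Theorem 2] proved flocking when the initial velocities are constant in time, $\psi(d_x(0)+d_v(0)/\eta)>\eta$ for some $\eta>0$, and $c$ exceeds a threshold depending on the data.
* Haskovec and Rodriguez Cartabia [4] proved flocking for heavy-tailed $\psi$ and every $c>s$ in three cases: (i) $N=2$ and $d=1$; (ii) $N=2$ with all initial velocities on one affine line; (iii) $N>2$ and $d=1$, *assuming* that one fixed agent is eventually leftmost. They left open both the unconditional one-dimensional problem and the general multidimensional problem.

### New results

Fix $X_0>0$ with $d_x(0)\le X_0$. We say that a solution *flocks uniformly* if $d_x(t)\le X$ and $d_v(t)\le Ce^{-\kappa t}$, where $X,C,\kappa>0$ depend only on $\psi,c,s,X_0$. In particular, these constants do not depend on $N$.

**Theorem 1.** Let $d=1$ and let $\psi$ be heavy-tailed. For every $N$ and every $c>s$, every solution flocks uniformly.

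**Theorem 2.** Let $N,d$ be arbitrary and put $K(r)=\max_{0\le u\le r}u\psi(u)$. For each $s_0\in(0,1)$ there is $C=C(s_0)$ such that a solution flocks uniformly whenever $s\le s_0c$ and
$$\int_{CX_0}^\infty\psi(r)e^{-CK(r)/c}\,dr>Cs. \tag{1.2}$$
In particular, for heavy-tailed $\psi$:

(a) if $r\psi(r)$ is bounded, every solution flocks uniformly, for every $c>s$;

(b) in general, every solution flocks uniformly once $c\ge c^*(\psi,s,X_0)$, whatever its history.

**Theorem 3.** Let $d\ge2$, $N=4$ and $\psi=\psi_\beta$ with $0\le\beta<\frac12$. For every $0<s<c$ there is a smooth history with speeds at most $s$ whose solution satisfies
$$\inf_{t\ge0}d_v(t)>0,\qquad d_x(t)\asymp t^{1/(2-2\beta)}\quad(t\to\infty).$$

**Corollary 4.** Fix $0<s<c$ and $\psi=\psi_\beta$. All solutions flock, for all $N$, if and only if
$$d=1\text{ and }\beta\le\tfrac12,\qquad\text{or}\qquad d\ge2\text{ and }\beta=\tfrac12.$$

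Thus the one-dimensional problem left open in [4] has a positive answer, and the multidimensional problem has a negative one.

The histories in Theorem 3 are specially chosen, and we do not claim that they are typical. We do not decide the cases $N=2,3$ when $d\ge2$ and $\beta<\frac12$.

## 2. Preliminaries

Replacing $x,v,s,X_0,\psi(r)$ by $x/c,v/c,s/c,X_0/c,\psi(cr)$, we assume from now on that the propagation speed is $1$. Condition (1.2) is invariant under this change.

The function $g(r)=r+|x-x_j(r)|$ has difference quotients in $[1-s,1+s]$. Let $r_j(t,x)$ be the unique solution of $g(r)=t$. Then $r_{ij}(t)=r_j(t,x_i(t))$ and $r_{ii}(t)=t$. The triangle inequality gives
$$\frac{|x_i(t)-x_j(t)|}{1+s}\le\tau_{ij}(t)\le\frac{|x_i(t)-x_j(t)|}{1-s}. \tag{2.1}$$

Suppose $t'\le t$ and $|x-x'|\le\theta(t-t')$ with $0\le\theta\le1$. Since $|g(r_j(t',x'))-t'|\le|x-x'|$, we have
$$\frac{1-\theta}{1+s}(t-t')\le r_j(t,x)-r_j(t',x')\le\frac{1+\theta}{1-s}(t-t'). \tag{2.2}$$
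In particular, each $r_{ij}$ is an increasing bi-Lipschitz bijection of $\mathbb R$.

Where $\tau_{ij}>0$, differentiation gives
$$\dot\tau_{ij}=\frac{n\cdot(v_i-v_j(r_{ij}))}{1-n\cdot v_j(r_{ij})},\qquad n=\frac{x_i(t)-x_j(r_{ij})}{\tau_{ij}}. \tag{2.3}$$

**Lemma 5 (comparison).** Let $f_i$ be continuous, nonnegative on $[\min_{j,k}r_{jk}(t_0),t_0]$, and $C^1$ on $[t_0,t_1]$. Suppose that on the latter interval
$$\dot f_i\ge\sum_jb_{ij}(t)\big(f_j(r_{ij})-f_i\big)-b_0f_i,\qquad b_{ij},b_0\ge0.$$
Then all $f_i\ge0$ on $[t_0,t_1]$.

*Proof.* Let $\varepsilon>0$. At a first time when some $f_i(t)=-\varepsilon(1+t-t_0)$, we have $\dot f_i\le-\varepsilon$, while the right-hand side is nonnegative. ∎

## 3. Proof of Theorem 2

Put $D(t)=\operatorname{diam}\{v_j(u):u\ge t,\ 1\le j\le N\}$. This function is nonincreasing, and $d_v\le D\le2s$. We show that it contracts by proving a weak Harnack inequality. The first step is a variant of Riesz's rising-sun argument.

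**Lemma 6.** Let $H\ge0$ be Lipschitz on $(-\infty,L]$ and zero on $(-\infty,0]$. Put
$$\mu(\zeta)=\sup_{z>0}\frac{H(\zeta)-H(\zeta-z)}z\ge0.$$
If $H'\ge\chi-K\mu$ a.e. on $[0,L]$, where $0\le\chi\le1$ and $K\ge0$, then for every $\ell>0$
$$H(L)\ge e^{-\ell}\Big(\ell\int_0^L\chi-KL\Big).$$

*Proof.* For $0<m\le1$ let $Y(\zeta)=\inf_{u\le\zeta}(H(u)-mu)$. This is a Lipschitz function with $Y(0)=0$. It equals $H(\zeta)-m\zeta$ exactly on $\{\mu\le m\}$, and it is locally constant elsewhere. Hence, with all sets taken in $[0,L]$,
$$H(L)\ge mL+Y(L)=m\,|\{\mu>m\}|+\int_{\{\mu\le m\}}H'\ge m\int_0^L\chi-K\int_{\{\mu\le m\}}\mu .$$
Divide by $m^2$ and integrate over $e^{-\ell}\le m\le1$. Since $\int_\mu^\infty\mu m^{-2}dm\le1$, this gives $(e^\ell-1)H(L)\ge\ell\int_0^L\chi-KL$. ∎

**Proposition 7.** There are $A,B,C_0\ge1$, depending only on an upper bound $s_0<1$ for $s$, with the following property. If $t_0\ge0$, $R>0$ and $d_x(t_0)\le R$, then
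$$D(t_0+AR)\le\big(1-R\,\phi(R)\big)D(t_0),\qquad \phi(R):=\psi(BR)\,e^{-C_0(1+K(BR))}.$$

*Proof.* Translate time so that $t_0=0$, and put $\Lambda=2/(1-s_0)$. By (2.1) and (2.2), $r_{ij}(0)\ge-\Lambda R$ and $\Lambda^{-1}\le\dot r_{ij}\le\Lambda$ a.e. Define $a_0=0$, $a_{n+1}=\Lambda(a_n+\Lambda+1)$ and $t_n=a_nR$. Then
$$r_{ij}(t)\ge t_n+R\quad\text{for }t\ge t_{n+1}. \tag{3.1}$$
Take $A=a_2$ and $B=\Lambda(1+2a_4)$. All delays on $[0,t_4]$ are at most $BR$. Write $\psi_*=\psi(BR)$ and $K=K(BR)$.

Fix a unit vector $e$. Let $m_-,m_+$ be the infimum and supremum of $e\cdot v_i(t)$ over all $i$ and $t\ge0$, and suppose $m_-<m_+$. Put $f_i=(e\cdot v_i-m_-)/(m_+-m_-)$. After possibly replacing $e$ by $-e$,
$$\frac1N\sum_l\int_{t_1}^{t_1+R}f_l\ge\frac R2. \tag{3.2}$$
It suffices to show that $f_i\ge R\phi(R)$ on $[t_2,t_3]$. Indeed, (3.1) and Lemma 5 extend this bound to $[t_2,\infty)$, and the diameter of a set is the supremum of its widths.

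*Splitting the sources.* On $[t_1,t_4]$,
$$\dot f_i=\sum_{j\ne i}b_{ij}\big(f_j(r_{ij})-f_i\big)-\psi_*f_i+\frac{\psi_*}N\sum_{l=1}^Nf_l(r_{il}),$$
where $b_{ij}=\frac{\psi(\tau_{ij})}{N-1}-\frac{\psi_*}N\ge0$ and $\sum_jb_{ij}\tau_{ij}\le K$. For each $l$, solve by Picard iteration the linear system
$$\dot g_i^l=\sum_{j\ne i}b_{ij}\big(g_j^l(r_{ij})-g_i^l\big)-\psi_*g_i^l+f_l(r_{il})\ \text{ on }[t_1,t_4],\qquad g_i^l=0\ \text{ for }t\le t_1.$$
Lemma 5 gives $g_i^l\ge0$ and $f_i\ge\frac{\psi_*}N\sum_lg_i^l$ on $[0,t_4]$.

*Minimizing over light cones.* Fix $l$, and for $\zeta\le t_3$ set
$$H(\zeta)=\min_i g_i^l\big(r_{il}^{-1}(\zeta)\big).$$
This function is Lipschitz and nonnegative. Taking $i=l$ shows that it vanishes for $\zeta\le t_1$. Define $\mu$ as in Lemma 6.

For a.e. $\zeta\in(t_1,t_3)$ we have $H'(\zeta)=\dot g_i^l(t)/\dot r_{il}(t)$, where $i$ is a minimizing index and $t=r_{il}^{-1}(\zeta)$. By (2.2) with $\theta=1$,
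$$0\le\zeta-r_{jl}(r_{ij}(t))\le\Lambda\tau_{ij}(t).$$
Therefore $g_j^l(r_{ij})-g_i^l\ge-\Lambda\tau_{ij}\mu(\zeta)$. Also $\psi_*H(\zeta)\le\psi_*t_3\mu(\zeta)\le K\mu(\zeta)$. It follows that
$$H'\ge\Lambda^{-1}f_l-2\Lambda^2K\mu .$$

For $t\in[t_2,t_3]$ and any $i$ we have $r_{il}(t)\in[t_1+R,t_3]$. Apply Lemma 6 on $[t_1,r_{il}(t)]$, average over $l$, and use (3.2):
$$f_i(t)\ge\psi_*Re^{-\ell}\Big(\frac\ell{2\Lambda}-2\Lambda^2a_3K\Big).$$
The choice $\ell=2\Lambda(1+2\Lambda^2a_3K)$ completes the proof. ∎

**Proof of Theorem 2.** We use a discrete version of the Ha–Liu argument [2]. Set $t_0=0$, $R_0=X_0$, $D_n=D(t_n)$, and
$$t_{n+1}=t_n+AR_n,\qquad R_{n+1}=R_n(1+AD_n).$$
By induction, $d_x\le R_n$ on $[0,t_n]$. Since $\phi$ is nonincreasing, Proposition 7 gives
$$\int_{R_n}^{R_{n+1}}\phi\le AR_nD_n\phi(R_n)\le A(D_n-D_{n+1}).$$
Summing,
$$\int_{BX_0}^{BR_n}\psi e^{-C_0K}\le2ABe^{C_0}s.$$
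With $C=2ABe^{C_0}$, condition (1.2) therefore bounds all $R_n$ by a constant $X$ depending only on $\psi,s,s_0,X_0$. Iterating Proposition 7 with $R=X$ gives exponential decay of $D$.

In case (a) the integral in (1.2) is infinite. For (b), take $s_0=\frac12$; the integral in (1.2) tends to infinity with $c$ by monotone convergence. ∎

## 4. Proof of Theorem 1

The combination of a delay potential with the logarithm of a Doppler factor is due to [4], where it is used for the leftmost agent. We attach a one-sided version to *every* agent and prove a maximum principle for it.

Put $\Psi(\tau)=\int_0^\tau\psi$ and $\xi_j(t,x)=x_j(r_j(t,x))-x$. The number $\xi_j$ has modulus $t-r_j$ and the same sign as $x_j(t)-x$. Writing $\xi^+=\max(\xi,0)$, define
$$P(t,x)=\frac1{N-1}\sum_{j=1}^N\Psi\big(\xi_j(t,x)^+\big),\qquad E_i(t)=P(t,x_i(t))-\log(1+v_i(t)).$$

First we claim that
$$P(t-u,x-u)\ge P(t,x)\qquad(u\ge0). \tag{4.1}$$
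Suppose $\xi_j(t,x)>0$, so that $r=r_j(t,x)$ solves $r+x_j(r)=t+x$. Let $r'$ solve $r'+x_j(r')=t+x-2u$. Then $r-r'\ge2u/(1+s)\ge u$, and so
$$x_j(r')-(x-u)=t-u-r'\ge t-r>0.$$
Thus $r'=r_j(t-u,x-u)$ and $\xi_j(t-u,x-u)\ge\xi_j(t,x)$. This proves (4.1).

Let $S=X_0/(1-s)$, so that $r_{ij}(t)\ge-S$ for $t\ge0$. Let $E^0=\max_i\max_{[-S,0]}E_i$. We claim that $E_i(t)\le E^0$ for all $i$ and $t\ge0$.

Otherwise, for some $\varepsilon>0$ there is a first time $t>0$ at which some $E_i(t)=E^0+\varepsilon(1+t)$. The upper left Dini derivative then satisfies $D^-E_i(t)\ge\varepsilon$. Write $\xi_j=\xi_j(t,x_i(t))$ and $\tilde v_j=v_j(r_{ij})$. We show that for every $j$
$$D^-\Psi(\xi_j^+)\le\psi(\tau_{ij})\frac{\tilde v_j-v_i}{1+v_i}. \tag{4.2}$$

* If $\xi_j>0$, then by (2.3) the left side equals $\psi(\tau_{ij})\frac{\tilde v_j-v_i}{1+\tilde v_j}$. The right side exceeds this by $\psi(\tau_{ij})\frac{(\tilde v_j-v_i)^2}{(1+v_i)(1+\tilde v_j)}\ge0$.
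* If $\xi_j\le0$, the left side is nonpositive, since $\Psi(\xi_j^+)$ is at its minimum. The signal from $j$ was emitted at the point $(t-\tau_{ij},x_i(t)-\tau_{ij})$. The choice of $t$ gives $E_j(r_{ij})\le E_i(t)$, and with (4.1) this forces $\tilde v_j\ge v_i$. So the right side is nonnegative.

Summing (4.2) gives $D^-E_i(t)\le0$, a contradiction.

On $[-S,0]$ all delays are at most $2X_0/(1-s)^2$. Hence for all $i$ and $t\ge0$,
$$P(t,x_i(t))\le P^*:=\Psi\Big(\frac{2X_0}{(1-s)^2}\Big)+\log\frac{1+s}{1-s}.$$
The same bound holds for the reflected solution $-x_i$. At any time, one of the two extreme agents has at least $N/2$ agents at distance at least $d_x/2$ from it. By (2.1), $\Psi(d_x/4)\le2P^*$. Since $\Psi$ is unbounded, this bounds $d_x$. Proposition 7 then gives exponential decay of $d_v$. ∎

## 5. A resonant parallelogram

The idea behind Theorem 3 is as follows. Four agents move on loops around the vertices of a large parallelogram. Its sides and diagonals are nearly integer multiples of the half-period, so each agent receives almost its own velocity. A small mismatch remains. It damps the velocities only at second order, but it moves the vertices at first order. For a suitable parallelogram this motion is an expansion, and the Doppler effect lengthens the period so that the resonance persists.

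This section contains the finite-dimensional algebra. Put $\alpha=2\beta\in[0,1)$. Identify $\mathbb R^2$ with $\mathbb C$, so that $a\cdot b=\operatorname{Re}(\bar ab)$. For $w\in\mathbb C^2$ write $w^\pm=w_1\pm w_2$, and let $\langle\cdot,\cdot\rangle$ be the real inner product on $\mathbb C^2$.

For a large even integer $M$ put
$$m_1=3M+2,\qquad m_2=4M+1,\qquad p=5M+1,\qquad q=5M+3.$$
Since $p^2+q^2=2(m_1^2+m_2^2)$, there is a parallelogram with vertices $\pm z_1^*,\pm z_2^*$ such that
$$z_1^*-z_2^*=m_1n_1,\qquad z_1^*+z_2^*=m_2n_2,\qquad|2z_1^*|=p,\qquad|2z_2^*|=q,$$
where $n_1=1$, $n_2=e^{\mathrm i\varphi}$ and $0<\varphi<\pi$.

We shall place the agents at $\pm x_1,\pm x_2$. There are six *links* $e=(j,k,m_e)$:
$$(1,1,p),\quad(1,2,m_1),\quad(1,2,m_2),\quad(2,2,q),\quad(2,1,m_1),\quad(2,1,m_2).$$
With $s_e=(-1)^{m_e}$, link $e$ carries the signal from the agent at $s_ex_k$ to the agent at $x_j$. We write $e\to j$. Define
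$$y_e(w)=w_j-s_ew_k,\qquad n_e=y_e(z^*)/m_e,\qquad C_e=m_e^{-\alpha},\qquad\iota_e=k-j.$$
Each $n_e$ is a unit vector. Subscripts $1,2,P,Q$ on link quantities refer to the lengths $m_1,m_2,p,q$.

For a vector $S$ indexed by links put $[S]_j=\sum_{e\to j}C_eS_e$; products of such vectors are componentwise. Set
$$H_j=[m]_j,\qquad Lw=[y(w)],\qquad F(S)=[Sn],\qquad(Rw)_e=n_e\cdot y_e(w).$$
The matrix $L$ is real, symmetric and positive definite. Moreover
$$F(m)=Lz^*,\qquad Rz^*=m,\qquad R(\mathrm iz^*)=0,\qquad H_2-H_1=q^{1-\alpha}-p^{1-\alpha}>0,$$
$$\langle w',F(Rw)\rangle=\tfrac12\sum_eC_e(Rw)_e(Rw')_e. \tag{5.1}$$

For $u\in\mathbb R^6$ let $\mathcal S(u)=\kappa m+\theta\iota-u$, where $\kappa,\theta\in\mathbb R$ are uniquely determined by $[\mathcal S(u)]_1=[\mathcal S(u)]_2=1$. The map $\mathcal S$ is affine and is unchanged when a multiple of $m$ is added to $u$. Hence the real-affine map
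$$X(w)=\mathrm iL^{-1}F(\mathcal S(Rw))$$
depends only on $w$ modulo $\mathbb Cz^*$.

**Lemma 8.** For large even $M$ the following hold.

(a) The linear part of $X$, acting on the real plane $\mathbb C^2/\mathbb Cz^*$, has eigenvalues with positive real parts.

(b) There is $w^*$ such that $X(w^*)=\Gamma z^*$, where $\Gamma=\gamma+\mathrm i\Omega$ and $\gamma>0$.

(c) Put $S^*=\mathcal S(Rw^*)$ and $G_j=[(2\mathrm iS^*+\bar\Gamma m)\bar n^2]_j$. Then
$$\mu:=-\frac{G_1+G_2}{(H_1+H_2)(\gamma-2\mathrm i\Omega)}\quad\text{satisfies}\quad|\mu|<\tfrac16.$$

*Proof.* The assertions are invariant under scaling all lengths with the signs $s_e$ held fixed. After division by $M$, the parallelogram tends to the rectangle with sides $3,4$ and diagonals $5$.

Put $B_k=C_k+\frac12(C_P+C_Q)$ and $\Delta=\frac12(C_P-C_Q)$. Then
$$(Lw)^-=2(B_1w^-+\Delta w^+),\qquad(Lw)^+=2(\Delta w^-+B_2w^+).$$
The vector $f=F(\iota)$ has $f^-=2C_2n_2$ and $f^+=2C_1n_1$.

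At the rectangle we have $\Delta=0$ and $\frac34C_1<C_2\le C_1$. There, if $S$ has entries $S_P,S_Q$ on the diagonals and $S_1+\theta\iota_e$, $S_2+\theta\iota_e$ on the sides, then
$$
\begin{aligned}
\tfrac12F(S)^-&=\tfrac3{10}C_P(S_P+S_Q)+C_1S_1+\mathrm i\big(\tfrac25C_P(S_P-S_Q)+C_2\theta\big),\\
\tfrac12F(S)^+&=\tfrac3{10}C_P(S_P-S_Q)+C_1\theta+\mathrm i\big(\tfrac25C_P(S_P+S_Q)+C_2S_2\big).
\end{aligned}\tag{5.2}
$$

**(a)** We show that the trace and determinant are positive. The linear part of $\mathcal S$ is $\kappa'(u)m+\theta'(u)\iota-u$, where
$$\kappa'(u)=\frac{[u]_1+[u]_2}{H_1+H_2},\qquad\theta'(u)=\frac{H_2[u]_1-H_1[u]_2}{(C_1+C_2)(H_1+H_2)}.$$
Thus the linear part of $X$ is
$$X'w=-\mathrm iL^{-1}F(Rw)+\kappa'(Rw)\,\mathrm iz^*+\theta'(Rw)\,\mathrm iL^{-1}f.$$

*Trace.* Since $X'$ vanishes on $\mathbb Cz^*$, we may compute its real trace on $\mathbb C^2$. The first term is traceless, because $\mathrm iL^{-1}$ is antisymmetric and $F\circ R$ is symmetric. The second is traceless, because $R(\mathrm iz^*)=0$. So the trace is $\theta'(u)$ with $u=R(\mathrm iL^{-1}f)$.

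Put $W_k=m_2C_1^k-m_1C_2^k>0$ for $k=1,2$. Up to the positive factor $\sin\varphi/(B_1B_2-\Delta^2)$, the entries of $u$ are
$$u_1=-B_2C_2,\qquad u_2=B_1C_1,\qquad u_P=\frac{W_2+C_QW_1}p,\qquad u_Q=\frac{W_2+C_PW_1}q.$$
Now $C_1u_1+C_2u_2=C_1C_2(C_1-C_2)\ge0$ and $C_Pu_P>C_Qu_Q>0$. Hence $[u]_1>[u]_2>0$. Since $H_2>H_1$, the trace is positive.

*Determinant.* By continuity it suffices to treat the rectangle. There $w^-/3+\mathrm iw^+/4$ is a complex coordinate on the quotient.

First take $w^-=u_1:=C_2+\frac45C_P$ and $w^+=\mathrm iu_2$, where $u_2:=-C_1-\frac35C_P$. The coordinate of $w$ is positive. The vector $u=Rw$ has side entries $u_1,u_2$, diagonal entries $u_P=u_Q=(3C_2-4C_1)/5$, and $[u]=0$. Formula (5.2) with $S=-u$ gives $F^-<0$ and $F^+\in\mathrm i\mathbb R_{>0}$. So the coordinate of $X'w$ lies in $-\mathrm i\mathbb R_{>0}$.

Next take $w^-=\mathrm i$ and $w^+=0$, with coordinate $\mathrm i/3$. Then $u_1=u_2=0$ and $u_P=-u_Q=\frac45$. Thus $\kappa'=0$ and $(C_1+C_2)\theta'=\frac45C_P$. Formula (5.2) with $S=\theta'\iota-u$ gives
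$$\tfrac12F^-=-\tfrac{\mathrm i\theta'}5(4C_1-C_2),\qquad\tfrac12F^+=-\tfrac{\theta'}5(3C_2-2C_1).$$
So the coordinate of $X'w$ is positive. The matrix of $X'$ has sign pattern $\left(\begin{smallmatrix}0&+\\-&0\end{smallmatrix}\right)$, and its determinant is positive.

**(b)** The space $\mathcal V=\{Rw+\theta\iota\}$ has dimension four, and $F$ is injective on it. Indeed, suppose $F(Rw+\theta\iota)=0$. Pairing with $\mathrm iz^*$ gives $\theta=0$, by (5.1) and $\langle\mathrm iz^*,f\rangle=-W_1\sin\varphi\neq0$. Pairing with $w$ then gives $Rw=0$.

So there is a unique $\hat S\in\mathcal V$ with $F(\hat S)=-\mathrm iLz^*$, and it depends continuously on the parallelogram. At the rectangle, (5.2) shows that $\hat S_1=\hat S_2=0$ and $\hat S_P=-\hat S_Q=5x/C_P$, where
$$4x+C_2\theta=-3B_1,\qquad3x+C_1\theta=4B_2.$$
Consequently
$$[\hat S]_1=-[\hat S]_2=\frac{3B_1(3C_2-2C_1)+4B_2(4C_1-C_2)}{4C_1-3C_2}>0.$$
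For large $M$, therefore, $[\hat S]_1>0>[\hat S]_2$. The two equations $\Omega H_j+\gamma[\hat S]_j=1$ then have a unique solution, with
$$\gamma=\frac{H_2-H_1}{H_2[\hat S]_1-H_1[\hat S]_2}>0.$$
The vector $S^*=\Omega m+\gamma\hat S$ lies in $\mathcal V$ and has $[S^*]_1=[S^*]_2=1$. Hence $S^*=\mathcal S(Rw^*)$ for some $w^*$, and $X(w^*)=(\gamma+\mathrm i\Omega)z^*$.

**(c)** At the rectangle, $\gamma=0$, $\Omega>0$ and $S^*=\Omega m$. Hence
$$|\mu|=\frac12\cdot\frac{4^{1-\alpha}-3^{1-\alpha}+\frac7{25}5^{1-\alpha}}{3^{1-\alpha}+4^{1-\alpha}+5^{1-\alpha}}\le\frac7{50}<\frac16.$$
Continuity finishes the proof. ∎

Fix such an $M$, and complete $z^*$ to a complex basis $z^*,z^\perp$. We may take $w^*=\xi^*z^\perp$. For $\xi\in\mathbb C$ write
$$S(\xi)=\mathcal S(R(\xi z^\perp)),\qquad X(\xi z^\perp)=\Gamma(\xi)z^*+\big(\mathcal A(\xi-\xi^*)\big)z^\perp.$$
Here $\mathcal A$ is real-linear and $\Gamma(\xi^*)=\Gamma$. By (a), there is a real inner product $(\cdot,\cdot)$ on $\mathbb C$ whose norm satisfies $(\xi,\mathcal A\xi)\ge c_0\|\xi\|^2$ with $c_0>0$.

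We need one more fact. For complex sequences $b_1(l),b_2(l)$, put $(\nabla b)_e(l)=b_k(l+m_e)-b_j(l)$.

**Lemma 9.** There are $C$ and $\rho\in(0,1)$ such that, for every integer $l_0\ge1$,
$$\operatorname{diam}\{b_j(l):j=1,2,\ 0\le l\le q\}\le C\sum_{l=0}^{l_0-1}\rho^l\,\big|[\nabla b(l)]\big|+C\rho^{l_0}\max_{l\le l_0+q}|b(l)|.$$

*Proof.* Let $\mathbf b(l)=(b_j(l+l'))_{j=1,2;\,0\le l'\le q}$. Solving the definition of $[\nabla b(l)]_j$ for $b_j(l)$ gives
$$\mathbf b(l)=\Pi\,\mathbf b(l+1)+O\big(|[\nabla b(l)]|\big)$$
for a stochastic matrix $\Pi$. Its Markov chain moves from $(j,l')$ to $(j,l'-1)$ if $l'>0$, and from $(j,0)$ to $(k,m_e-1)$ with probability proportional to $C_e$.

The chain has one closed class. That class contains cycles of the coprime lengths $p$ and $q$, so it is aperiodic. Thus $\Pi^l$ converges exponentially to a matrix with identical rows. Iterating the recursion proves the lemma. ∎

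## 6. Proof of Theorem 3

It suffices to work in the plane. We choose a small amplitude $\sigma\le s/2$ and then a large initial half-period $T_0$.

Constants in $O(\cdot)$ and $\asymp$ do not depend on $\sigma$ or $T_0$. A subscript $\sigma$ allows dependence on $\sigma$. The symbol $o(1)$ refers to $T_0\to\infty$ with $\sigma$ fixed, so $o(1)$ can be absorbed in $O(\sigma^3)$. All estimates are uniform in time and in the parameter $\xi_0$ introduced below.

### 6.1. The equations and the start-up

In normalized units, the weight of a link is $a(\tau)=\frac13\psi_\beta(c\tau)$, where $c$ is the original propagation speed. Thus
$$a(\tau)=a_\infty\tau^{-\alpha}(1+O(\tau^{-2})),\qquad a^{(n)}(\tau)=O(\tau^{-\alpha-n})\quad(n=1,2),$$
with $a_\infty>0$. For agents at $\pm x_1,\pm x_2$, define
$$Y_e=x_j(t)-s_ex_k(r_e),\qquad\tau_e=t-r_e=|Y_e|,\qquad\hat Y_e=Y_e/\tau_e,\qquad a_e=a(\tau_e),$$
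$$\tilde v_e=s_ev_k(r_e),\qquad\delta_e=\tilde v_e-v_j.$$
System (1.1) becomes $\dot v_j=\sum_{e\to j}a_e\delta_e$ for $j=1,2$. Also
$$\dot\tau_e=-\frac{\hat Y_e\cdot\delta_e}{1-\hat Y_e\cdot\tilde v_e},\qquad\dot Y_e=-\delta_e+\tilde v_e\dot\tau_e. \tag{6.1}$$

Put $h_0=T_0^\alpha/a_\infty$ and $\lambda_0=T_0/h_0$. For $\|\xi_0-\xi^*\|\le2\sqrt\sigma$, consider the paths
$$x_j^0(t)=z_j^0+\frac{\sigma T_0}{\mathrm i\pi}e^{\mathrm i\pi t/T_0},\qquad z^0=T_0z^*+h_0\xi_0z^\perp.$$
They satisfy $|Y_e-y_e(z^0)|\le\sigma|\tau_e-m_eT_0|$. Hence
$$\tau_e=m_eT_0+O(h_0),\qquad Y_e=y_e(z^0)+O(\sigma h_0).$$
Their mismatch is $\delta_e=\sigma e^{\mathrm i\pi t/T_0}(e^{\mathrm i\pi(m_e-\tau_e/T_0)}-1)$. Differentiating this formula and (6.1) alternately gives
$$\delta_e^{(n)},\ \tau_e^{(n+1)}=O(\sigma\lambda_0^{-1}T_0^{-n})\qquad(n=0,1,2).$$

Let $\mathcal R_j(t)$ be the residual $\ddot x_j^0-\sum_{e\to j}a_e\delta_e$ of these paths, multiplied by a fixed smooth cutoff in $t/T_0$ that equals $1$ for $t\le T_0/2$ and $0$ for $t\ge T_0$. Then $\mathcal R_j^{(n)}=O(\sigma T_0^{-1-n})$ for $n\le2$. We solve
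$$\dot v_j=\sum_{e\to j}a_e\delta_e+\mathcal R_j,\qquad x_j=x_j^0\ \text{ for }t\le0. \tag{6.2}$$
This equation holds for negative times too, and for $t\ge T_0$ it is (1.1). The history in Theorem 3 will be the solution on $(-\infty,T_0]$.

While the delays stay away from zero and the speeds stay away from one, (6.2) is locally an ODE with smooth right-hand side, by the method of steps. Its solution is then smooth, can be continued, and depends continuously on $\xi_0$.

### 6.2. The bootstrap

Define the following functions of time:
$$T=\frac{\tau_P}p,\qquad h=\frac{T^\alpha}{a_\infty},\qquad\lambda=\frac Th,\qquad\omega_j=\frac{\dot v_j}{\mathrm iv_j}.$$
Define $z,Z,E,\xi$ by
$$z=L^{-1}\big([Y]+hv\big)=Zz^*+hE\,\xi z^\perp,\qquad E=Z/|Z|.$$
Thus $Z$ records the size and orientation of the parallelogram, and $\xi$ its deformation.

Assume that on $(-\infty,t^*]$, for some $t^*\ge0$:

* **(B1)** $\sigma/2\le|v_j|\le2\sigma$, $\ 1\le T\operatorname{Re}\omega_j\le10$, and $T|\operatorname{Im}\omega_j|\le1$.
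* **(B2)** $|\delta_e|\le1/\lambda$ and $|Y_e-y_e(z)|\le h$.
* **(B3)** $\sigma^3\le T^{2-\alpha}/(T_0^{2-\alpha}+\max(t,0))\le2$.
* **(B4)** $\|\xi-\xi^*\|\le4\sqrt\sigma$.

All these inequalities are strict for $t\le0$, where $\xi=\xi_0+O(\sigma)$. Steps 1–5 show that **(B1)–(B3) remain strict up to $t^*$**. All times in those steps are at most $t^*$.

By (B3), $1/\lambda=o(1)$. The assumptions and (6.1) give
$$
\begin{gathered}
|Z|=T+O(h),\quad\tau_e=m_eT+O(h),\quad\hat Y_e=En_e+O(\lambda^{-1}),\quad ha_e=C_e+O(\lambda^{-1}),\\
\dot\tau_e=O(\lambda^{-1}),\quad\ddot\tau_e=O(T^{-1}),\quad\dot a_e=O(T^{-2}),\quad\ddot a_e=O(h^{-1}T^{-2}).
\end{gathered}\tag{6.3}
$$
In particular, over a time $lT$ with $l=O(\lambda^{1/2})$, the quantities $T,h,\lambda$ change by factors $1+O(l/\lambda)$. Put
$$t_\circ=\sigma^{-1/4}T_0.$$
Then $T=T_0(1+o(1))$ for $t\le t_\circ$.

For a pair of functions $f=(f_1,f_2)$ define
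$$\mathcal Lf_j=\dot f_j-\sum_{e\to j}a_e\big(f_k(r_e)-f_j\big),\qquad\mathcal L^-f_j=\dot f_j-\sum_{e\to j}a_e\big(s_ef_k(r_e)-f_j\big).$$
They satisfy
$$\mathcal L|f|_j^2=2f_j\cdot\mathcal L^-f_j-\sum_{e\to j}a_e|s_ef_k(r_e)-f_j|^2. \tag{6.4}$$
For real $f$, we have $\mathcal Lf_j(t)\ge0$ whenever $f_j(t)$ is the maximum of both components over $[\min_er_e(t),t]$. Likewise $\mathcal Lf_j\le0$ at a first zero of a previously positive pair.

### Step 1. Smoothing

We prove by Bernstein's method that
$$\ddot v_j=O\big(\lambda^{-1/4}h^{-1}T^{-1}\big). \tag{6.5}$$
Differentiating (6.2) gives
$$\mathcal L^-\dot v_j=\sum_{e\to j}\big(\dot a_e\delta_e-a_e\dot\tau_e\,s_e\dot v_k(r_e)\big)+\dot{\mathcal R}_j=O(T^{-2}). \tag{6.6}$$
In particular $\ddot v_j=O(h^{-1}T^{-1})$. Differentiating again and using (6.3) gives $\mathcal L^-\ddot v_j=O(h^{-1}T^{-2})$.

Put $I=T\dot v$ and $J=\lambda^{1/4}hT\ddot v$. The weights change by factors $1+O(1/\lambda)$ across a link. Therefore
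$$I=O(1),\qquad h\mathcal L^-I=O(\lambda^{-1}),\qquad h\mathcal L^-J=O(\lambda^{-3/4}),$$
$$\sum_{e\to j}ha_e\big(s_eI_k(r_e)-I_j\big)=\lambda^{-1/4}J_j+O(\lambda^{-1}).$$
By (6.4) and Cauchy–Schwarz, there is $c_1>0$ such that
$$h\mathcal L(|I|^2+|J|^2)_j\le-c_1\lambda^{-1/2}|J_j|^2+O\big(\lambda^{-3/4}|J_j|+\lambda^{-1}\big).$$
This is negative if $|J_j|\ge1$. So $|J_j|<1$ at any positive-time maximum of $|I|^2+|J|^2$ on $(-\infty,t^*]$. For $t\le0$ we have $J=o(1)$. Hence $J=O(1)$, which is (6.5).

### Step 2. Resonance

Fix $t$, and freeze $T,h,\lambda$ at their values at $t$. For integers $0\le l\le\lambda^{1/2}$ put
$$t_l=t-lT,\qquad u_e(l)=\frac{\tau_e(t_l)-m_eT}h=O(1+l).$$
Then $r_e(t_l)=t_{l+m_e}-hu_e(l)$. We always use Lemma 9 with $l_0=\lfloor\lambda^{1/4}\rfloor$ and with sequences of size $O(\lambda)$, so its last term is negligible.

*Accelerations.* Take $b_j(l)=(-1)^lT\dot v_j(t_l)$. By (6.3), (6.5) and (6.6),
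$$[\nabla b(l)]=O\big((1+l)\lambda^{-1/4}\big).$$
Applying Lemma 9 to $b$ and its shifts gives
$$(-1)^lT\dot v_j(t_l)=T\dot v_1(t)+O\big((1+l)^2\lambda^{-1/4}\big)\qquad(l\le\lambda^{1/3}). \tag{6.7}$$
Together with (6.5), this yields
$$s_e\dot v_k(r_e)-\dot v_j=O(\lambda^{-1/4}/T),\qquad\dot v_1-\dot v_2=O(\lambda^{-1/4}/T). \tag{6.8}$$

*Velocities.* Now take
$$b_j(l)=\frac{(-1)^lv_j(t_l)}{h\dot v_1(t)},\qquad\epsilon_e(l)=\frac{(-1)^l\delta_e(t_l)}{h\dot v_1(t)}.$$
Note that $|\dot v_1|\asymp\sigma/T$. From (6.5), (6.7) and (6.2), for $l\le l_0$,
$$
\begin{aligned}
\epsilon(l)&=\nabla b(l)-u(l)+o(1)(1+l)^3,\\
[\nabla b(l)]_j&=1+[u(l)]_j+o(1)(1+l)^3+O(\mathbf 1_{t_l\le T_0}).
\end{aligned}\tag{6.9}
$$
By Lemma 9, the values $b_j(l)$ with $l\le q$ have diameter $O(1)$. Since $t$ was arbitrary, at all times
$$\delta_e,\quad\dot\tau_e,\quad v_1-v_2,\quad v_j(t)+v_j(t-T(t))\quad\text{are }O(\sigma/\lambda). \tag{6.10}$$

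*Positions.* Let $w_0=\frac12\int_{t-T}^tv_1$ and $\zeta_j=x_j(t)-w_0$. Integrating (6.10) gives
$$x_j(t_l)=\zeta_j+(-1)^lw_0+O(\sigma h)\qquad(l\le q).$$
Since $s_e=(-1)^{m_e}$, the term $w_0$ cancels in $Y_e$, and $Y_e=y_e(\zeta)+O(\sigma h)$. Hence $z=\zeta+O(\sigma h)$, and
$$Y_e=y_e(z)+O(\sigma h),\qquad\tau_e=m_e|Z|+h\,R(\xi z^\perp)_e+O(\sigma h). \tag{6.11}$$
Thus **(B2) is strict**.

By (6.1) and (6.10), $\dot z=O(\sigma/\lambda)$. Hence $\dot E$ and $\dot h/h$ are $o(1/T)$, and $\dot\xi=O(\sigma/T)$. In particular,
$$\xi(t)=\xi_0+O(\sigma^{3/4})\qquad(t\le t_\circ). \tag{6.12}$$

*The mismatch.* Let $t\ge t_\circ/2$. The forcing term in (6.9) occurs only for $l\ge\sigma^{-1/4}/3$, so it contributes $O(\sigma^2)$ in Lemma 9. By (6.10), $u(l)=u(0)+O(\sigma l)$.

Write $\mathcal S(u(0))=\kappa m+\theta\iota-u(0)$. The sequence $b_j^0(l)=\kappa l+\theta j$ has $\nabla b^0=\mathcal S(u(0))+u(0)$. Applying Lemma 9 to $b-b^0$ and using (6.11), we obtain
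$$\frac{\delta_e}{h\dot v_1}=S_e(\xi)+O(\sigma)\qquad(t\ge t_\circ/2). \tag{6.13}$$

### Step 3. The amplitude persists

Put $g_j=\sum_{e\to j}a_e\dot\tau_e$. This quantity is real and $O(\sigma/T)$. The product rule reads
$$\mathcal L^-(\omega v)_j=v_j\mathcal L\omega_j+\omega_j\mathcal R_j-\sum_{e\to j}a_e\big(\omega_k(r_e)-\omega_j\big)\delta_e.$$
Combining it with (6.6) and (6.8), and also using (6.4), we get
$$
\begin{aligned}
\mathcal L\omega_j&=-g_j\omega_j+O_\sigma(T^{-2}\lambda^{-1/4})+O(T^{-2}\mathbf 1_{t\le T_0}),\\
\mathcal L|v|_j^2&=O(T^{-1}\lambda^{-1})+O(T^{-1}\mathbf 1_{t\le T_0}).
\end{aligned}\tag{6.14}
$$

On $[0,t_\circ]$ the function $t$ satisfies $\mathcal Lt\asymp\lambda_0$. Comparison with $C_\sigma(t+2qT_0)/(T_0\lambda_0)$ therefore gives
$$T_0\omega_j=\pi+O_\sigma(\lambda_0^{-1}),\qquad|v_j|^2=\sigma^2+O_\sigma(\lambda_0^{-1})\qquad(t\le t_\circ). \tag{6.15}$$

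For later times put
$$\bar\lambda(t)=(T_0^{2-\alpha}+t)^{\frac{1-\alpha}{2-\alpha}},\qquad\eta(t)=2\bar\lambda(0)^{-1/8}-\bar\lambda(t)^{-1/8}.$$
The function $\eta$ is increasing, concave and $o(1)$. By (B3), $\eta(t)-\eta(r_e)\ge c_\sigma\lambda^{-9/8}$ for $t\ge t_\circ$.

By (6.15), each of the pairs $f_j=\eta\operatorname{Re}\omega_j\pm\operatorname{Im}\omega_j$ is positive on $[0,t_\circ]$. At a first zero after $t_\circ$, (6.14) would give
$$\mathcal Lf_j\ge c_\sigma T^{-2}\lambda^{-1/8}-O_\sigma(T^{-2}\lambda^{-1/4})>0,$$
which is impossible. The same argument applies to $\eta\pm(|v_j|^2-\sigma^2)$. Hence at all times
$$|v_j|=\sigma+o(1),\qquad T\operatorname{Im}\omega_j=o(1). \tag{6.16}$$

From now on write $\omega=\operatorname{Re}\omega_1$ and $U=\bar Ev_1/\sigma$. We have shown that
$$\omega_j=\omega(1+o(1)),\quad|U|=1+o(1),\quad\dot U=\mathrm i\omega U+o(1/T),\quad U(r_e)=s_eU(t)+o(1).$$
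By (6.10), $\int_{t-T}^t\omega$ lies within $o(1)$ of an odd multiple of $\pi$. By continuity from $t=0$, that multiple is $\pi$. Consequently
$$\int_{r_e}^t\omega=m_e\pi+o(1). \tag{6.17}$$

### Step 4. The parallelogram expands

Let $t\ge t_\circ/2$. Equations (6.1) and (6.13) give
$$\dot\tau_e=-\sigma h\omega\,\big(S_e(\xi)\,n_e\cdot\mathrm iU+O(\sigma)\big). \tag{6.18}$$
In the identity
$$L\dot z=(h\dot v-[\delta])+\dot hv+[\tilde v\dot\tau],$$
the first two terms are $O(\lambda^{-2})$. Also $-U(n\cdot\mathrm iU)=\frac{\mathrm i}2(n|U|^2-\bar nU^2)$. Writing $X=X(\xi z^\perp)$, we obtain
$$\dot z=\tfrac12\sigma^2h\omega E\big(X+\bar XU^2+O(\sigma)\big).$$

We remove the oscillating term by the usual averaging substitution:
$$z-\frac{\sigma^2h}{4\mathrm i}E\bar XU^2=\hat Zz^*+hE(\xi^*+\hat\xi)z^\perp.$$
Then $\hat Z=Z+O(\sigma^2h)$ and $\hat\xi=\xi-\xi^*+O(\sigma^2)$. Moreover
$$\dot{\hat Z}=\tfrac12\sigma^2h\omega E\big(\Gamma+O(\sqrt\sigma)\big),\qquad\dot{\hat\xi}=\tfrac12\sigma^2\omega\big(\mathcal A\hat\xi+O(\sigma)\big). \tag{6.19}$$

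Since $\gamma>0$, it follows that $\frac d{dt}|\hat Z|^{2-\alpha}\asymp\sigma^2$. We also have $|\hat Z|=T(1+o(1))$ and $t_\circ=o(T_0^{2-\alpha})$. Thus **(B3) is strict**.

For $t\ge t_\circ$, the values of $\hat Z-Z$ at $t$ and at $r_e$ agree up to $O(\sigma^3h)$. So (6.17) and (6.19) give
$$Z(t)-Z(r_e)=\tfrac\pi2\sigma^2hm_eE\big(\Gamma+O(\sqrt\sigma)\big). \tag{6.20}$$

### Step 5. The frequency follows the expansion

It remains to improve the bounds on $T\operatorname{Re}\omega_j$. For this we need $g_j$ to second order in $\sigma$.

*A finer expansion of the mismatch.* For $t\ge t_\circ/2$ define
$$\nu_e=S_e(\xi)\,n_e\cdot U,\qquad\tilde S=\mathcal S\Big(\frac{\tau-mT}h+\sigma\nu\Big).$$
By (6.18), $\dot\tau/h+\sigma\dot\nu=O(\sigma^2/T)$. Since $\mathcal S$ ignores multiples of $m$,
$$\dot{\tilde S}=O(\sigma^2/T),\qquad\tilde S=S^*+O(\sqrt\sigma). \tag{6.21}$$

Fix $t\ge t_\circ$ and return to (6.9). For $t_l\ge t_\circ/2$, (6.10) gives $\nu(t_l)=(-1)^l\nu(t)+O(\sigma(1+l)^2)$. Therefore
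$$u(l)=u(0)+\sigma\nu-(-1)^l\sigma\nu+O\big(\sigma^2(1+l)^2\big),$$
with $\nu=\nu(t)$. The remaining indices satisfy $l\ge\sigma^{-1/4}/3$ and contribute $O(\sigma^2)$ in Lemma 9.

Subtract two sequences from $b$. The first is the linear sequence with gradient $\tilde S+u(0)+\sigma\nu$. The second is
$$b_j^1(l)=(-1)^l\sigma\,\big(L^{-1}F(S(\xi))\big)_j\cdot U,$$
which satisfies $[\nabla b^1(l)]=-(-1)^l\sigma[\nu]$. By Lemma 9, the remainder has gradient $O(\sigma^2)$ at $l=0$. Since $L^{-1}F(S(\xi))=-\mathrm i\Gamma z^*+O(\sqrt\sigma)$, we find
$$\frac{\delta_e}{h\dot v_1}=\tilde S_e+\sigma\big((S_e^*+\mathrm i\Gamma m_e)n_e\big)\cdot U+O(\sigma^{3/2}).$$

Insert this in (6.1) and expand the denominator. Using $\operatorname{Re}a\operatorname{Re}b=\frac12\operatorname{Re}(ab+a\bar b)$, we get
$$
\begin{aligned}
\frac{g_j}\omega&=-\sigma F_j(\tilde S)\cdot\mathrm iU-\sigma^2\Big[(n\cdot\mathrm iU)\,\big(((2S^*+\mathrm i\Gamma m)n)\cdot U\big)\Big]_j+O(\sigma^{5/2})\\
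&=-\sigma F_j(\tilde S)\cdot\mathrm iU+\tfrac12\sigma^2\big(\gamma H_j-\operatorname{Re}(G_jU^2)\big)+O(\sigma^{5/2}).
\end{aligned}\tag{6.22}
$$

*Barriers.* By the definition of $\mu$ in Lemma 8(c),
$$G_0:=G_1+\mu H_1(\gamma-2\mathrm i\Omega)=-G_2-\mu H_2(\gamma-2\mathrm i\Omega).$$
Define
$$\chi_j=-\sigma\big(L^{-1}F(\tilde S)\big)_j\cdot\mathrm iU-\frac{\sigma^2\,\mathbf 1_{j=1}}{2(C_1+C_2)}\operatorname{Re}(G_0U^2),$$
$$\Lambda_j^\pm=\frac{|Z|}\pi\Big(1\pm\frac13+\operatorname{Re}\frac{\mu\bar E^2v_j^2}{\sigma^2}\Big)+h\chi_j.$$

For $t\ge t_\circ$ we have $\mathcal L(v^2)_j=-\sum_{e\to j}a_e\delta_e^2=o(1/T)$. Together with (6.20), (6.21) and $U(r_e)=s_eU+o(1)$, this gives the following identities, each up to an error $O(\sigma^{5/2})$:
$$
\begin{aligned}
\mathcal L\big(|Z|/\pi\big)_j&=\tfrac12\sigma^2\gamma H_j,\\
\mathcal L\big(|Z|\bar E^2v^2/(\pi\sigma^2)\big)_j&=\tfrac12\sigma^2(\gamma-2\mathrm i\Omega)H_jU^2,\\
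\mathcal L(h\chi)_j&=-\sigma F_j(\tilde S)\cdot\mathrm iU+\tfrac12(-1)^j\sigma^2\operatorname{Re}(G_0U^2).
\end{aligned}
$$
Comparing with (6.22),
$$\mathcal L\Lambda_j^\pm=\frac{g_j}\omega\pm\frac16\sigma^2\gamma H_j+O(\sigma^{5/2}). \tag{6.23}$$

Since $|\mu|<\frac16$, we have $\Lambda_j^\pm\asymp T$, and (6.15) gives
$$1/\Lambda_j^+<\operatorname{Re}\omega_j<1/\Lambda_j^- \tag{6.24}$$
on $[t_\circ/2,t_\circ]$. Also $\Lambda_k^\pm(r_e)-\Lambda_j^\pm(t)=O(h)$, so
$$\mathcal L(1/\Lambda^\pm)_j=-(\Lambda_j^\pm)^{-2}\big(\mathcal L\Lambda_j^\pm+o(1)\big).$$
At a first time of equality in (6.24), equations (6.14) and (6.23) would give
$$\pm\mathcal L\big(\operatorname{Re}\omega_j-1/\Lambda_j^\pm\big)=(\Lambda_j^\pm)^{-2}\Big(\tfrac16\sigma^2\gamma H_j+O(\sigma^{5/2})\Big)>0.$$
This is impossible at a first zero of a positive pair. So (6.24) persists, and it implies $2\le T\operatorname{Re}\omega_j\le7$. With (6.15) and (6.16), **(B1) is strict**.

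### Step 6. Choice of the initial shape

We conclude with Ważewski's topological method. By Steps 1–5, the solution continues, with (B1)–(B4) all strict, as long as $\|\hat\xi\|\le3\sqrt\sigma$. By (6.12), this includes $[0,t_\circ]$, and
$$\hat\xi(t_\circ)=\xi_0-\xi^*+O(\sigma^{3/4}).$$
For $t\ge t_\circ$, (6.19) gives $\frac d{dt}\|\hat\xi\|>0$ whenever $\sqrt\sigma\le\|\hat\xi\|\le3\sqrt\sigma$.

Suppose that for every $\xi_0$ in the disc $\|\xi_0-\xi^*\|\le2\sqrt\sigma$, the norm $\|\hat\xi\|$ reaches $3\sqrt\sigma$ at a finite first time $t_{\rm ex}(\xi_0)$. The crossing is transversal, so $t_{\rm ex}$ is continuous. Thus $\xi_0\mapsto\hat\xi(t_{\rm ex})$ maps the disc continuously into $\mathbb C\setminus\{0\}$.

On the boundary circle, running time back from $t_{\rm ex}$ to $t_\circ$ is a homotopy in $\mathbb C\setminus\{0\}$. It ends at a loop within $O(\sigma^{3/4})$ of $\xi_0-\xi^*$, which has winding number one. This is a contradiction.

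So for some $\xi_0$ the solution is global and satisfies (B1)–(B4) for all time. Move the time origin to $T_0$. The four paths $\pm x_1,\pm x_2$ solve (1.1), and have a smooth history with speeds at most $2\sigma\le s$. By (B1), $d_v\ge2|v_1|\ge\sigma$. By (2.1), (6.3) and (B3),
$$d_x\asymp T\asymp_\sigma t^{1/(2-\alpha)}\qquad(t\to\infty).$$
This proves Theorem 3. ∎

## 7. Proof of Corollary 4

Theorems 1, 2(a) and 3 cover all cases with $\beta\le\frac12$.

For $\beta>\frac12$, the function $\psi$ is integrable. Take two agents on a line, with $x_1(0)-x_2(0)=X$ and constant past velocities $s$ and $-s$. As long as $v_1-v_2\ge s$, both delays are at least $(X+st)/2$, by (2.1). During that time the total change of $v_1-v_2$ is at most
$$4s\int_0^\infty\psi\Big(\frac{X+st}2\Big)dt=8\int_{X/2}^\infty\psi,$$
which is less than $s$ for large $X$. Hence $v_1-v_2>s$ for all time, and the solution does not flock. ∎
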